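\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Cl}{\mathcal S(m,M)}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Optimal decay rates for semigroups]{Optimal decay rates for semigroups with prescribed growth of the norm and the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to multiplicative constants, the optimal decay rate for smooth orbits of a $C_0$-semigroup on a Hilbert space, given an arbitrary bound on the growth of the semigroup and an arbitrary bound on the growth of its resolvent. The theorems of Borichev--Tomilov and Rozendaal--Veraar are the two extreme cases of a single formula. Between them a logarithmic loss appears, and it cannot be avoided. For resolvents with a singularity at zero we prove the endpoint rate left open by Rozendaal and Veraar. On Hilbert spaces we show that both this rate and its range of validity are optimal.
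\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space $X$. This article concerns the long-time behavior of the solutions $u(t)=T(t)x$ of
\[
u'(t)+Au(t)=0,\qquad u(0)=x,
\]
for $x$ in a fractional domain $D(A^\tau)$. Two kinds of information are typically available, a bound for the semigroup and a bound for the resolvent:
\begin{equation}\label{eq:class}
\|T(t)\|\le m(t)\quad(t\ge0),\qquad \|(\lambda+A)^{-1}\|\le M(|\lambda|)\quad(\Real\lambda\ge0).
\end{equation}
We ask what exactly \eqref{eq:class} implies about $\|T(t)A^{-\tau}\|$.

Three boundary cases of this question have been studied in depth. The case of constant $M$ is the Gearhart--Pr\"uss theorem, which was made quantitative by Helffer and Sj\"ostrand \cite{HS10,HS21} and by Wei \cite{Wei}. The case of constant $m$ was taken up in \cite{BEPS,BD}. For $M(s)=C(1+s)^\beta$, Borichev and Tomilov \cite{BT} obtained the rate $t^{-\tau/\beta}$, thereby removing on Hilbert spaces a logarithmic factor from the estimate of Batty and Duyckaerts \cite{BD}. More general $M$ were treated in \cite{BCT,RSS}. In the third case $m$ is exponential, which amounts to having no information on the semigroup. Here Rozendaal and Veraar \cite[Theorem 1.1]{RV} proved, for the same polynomial $M$, that
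\begin{equation}\label{eq:RV}
\|T(t)A^{-\tau}\|\lesssim t^{1-\tau/\beta}\qquad(t\ge1,\ \tau\ge\beta),
\end{equation}
and they showed that this is optimal for $\tau=\beta$. Santana and Carvalho \cite{SC} allowed logarithmic factors in $M$, and Deng, Rozendaal and Veraar \cite{DRV} obtained endpoint versions on Banach spaces. Neither work changes the rate in \eqref{eq:RV}.

Much less is known between these cases. For $m(t)=C(1+t)^\mu$, the bound $t^{\mu-\tau/\beta}(\log t)^{\tau/\beta}$ was deduced in \cite[Section 4.7.1]{RV} by rescaling the estimate from \cite{BD}. In view of \cite{BT}, one might expect that this logarithm can be removed on Hilbert spaces. We will see that for $0<\mu<1$ it cannot.

To state our main result, call $m:[0,\infty)\to[1,\infty)$ a \emph{weight} if it is nondecreasing and $m(s+t)\le m(s)m(t)$ for all $s,t\ge0$. For every semigroup, $\sup_{s\le t}\|T(s)\|$ is a weight. Let $\Cl$ be the class of $C_0$-semigroups on Hilbert spaces which satisfy \eqref{eq:class}, and let
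\[
\kappa(K):=\Big(\frac1K\int_0^K\frac{\ud u}{m(u)^2}\Big)^{-1}\qquad(K>0)
\]
be the harmonic mean of $m^2$ over $[0,K]$.

\begin{theorem}\label{thm:main}
Let $m$ be a weight, let $M:[0,\infty)\to(0,\infty)$ be nondecreasing, and let $\tau>0$. For $t\ge1$ set $W(t):=\sup_{T\in\Cl}\|T(t)A^{-\tau}\|$ and
\[
r(t):=\sup_{s\ge1}\,s^{-\tau}\min\big\{m(t),\ \kappa(M(s))\,e^{-t/M(s)}\big\}.
\]
\begin{enumerate}
\item Suppose that
\begin{equation}\label{eq:H}
\log\log\big(e+\kappa(M(s))\big)=o(s)\qquad(s\to\infty).
\end{equation}
Then $W(t)\eqsim r(t)$ for $t\ge1$. Moreover, a single $C_0$-group in $\Cl$ satisfies $\|T(t)A^{-\tau}\|\eqsim r(t)$ for all $t\ge1$.
\item If $W$ or $r$ is bounded, then \eqref{eq:H} holds automatically.
\end{enumerate}
\end{theorem}

So whenever \eqref{eq:class} implies any decay at all, the optimal rate is $r$. No regularity of $M$ is needed, and no constant is lost in the exponent $t/M(s)$. Condition \eqref{eq:H} holds for every $m$ if $M(s)\le\exp(e^{o(s)})$, so the theorem also gives optimal growth rates. Example \ref{ex:H} shows that \eqref{eq:H} cannot be omitted from (1). We do not determine the exact growth of $W$ when it fails.

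For $M(s)=C(1+s)^\beta$ the function $r$ is computed for every weight in Corollary \ref{cor:poly}. With $\nu:=\tau/\beta\ge1$ one finds the following optimal rates as $t\to\infty$:
\begin{equation}\label{eq:table}
\begin{array}{l|l}
m(t)&W(t)\\ \hline
1&t^{-\nu}\\
(\log(e+t))^a,\ a>0&t^{-\nu}(\log t)^a(\log\log t)^\nu\\
(1+t)^\mu,\ 0<\mu<1&t^{\mu-\nu}(\log t)^\nu\\
1+t/\log(e+t)&t^{1-\nu}(\log t)^{-1}(\log\log t)^\nu\\
\text{any weight }m(t)\gtrsim t&t^{1-\nu}
\end{array}
\end{equation}
The upper bounds in the first, third and last rows are those of \cite{BT,RV}. The corollary improves \eqref{eq:RV} for every semigroup with $\|T(t)\|=o(t)$, and it shows that linear growth is exactly the point from which no improvement is possible. Logarithmic and exponential resolvent growth, about which \cite[Section 4.7.1]{RV} asks, are treated for all $m$ in Example \ref{ex:other}.

The full form of \eqref{eq:RV} in \cite[Theorem 4.9 and Corollary 4.11]{RV} allows a singularity $|\lambda|^{-\alpha}$ of the resolvent at zero, for initial values in the range of $A^\sigma$ with $\sigma>\alpha-1$. It was left open there whether the endpoint rate is attained and whether it is optimal. The endpoint was reached in \cite{SC} up to a logarithm, and in \cite{DRV} for $\alpha=0$. Theorem \ref{thm:zero} proves it for all $\alpha\ge1$. Theorem \ref{thm:zerosharp} shows that on Hilbert spaces it is optimal for all parameters, and that for $\alpha>1$ orbits can be unbounded at $\sigma=\alpha-1$. The latter is in contrast with the case $\tau=\beta$ of \eqref{eq:RV}.

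Our proofs build on several known ideas. The quantity $\kappa(K)e^{-t/K}$ is, up to a constant, the bound of Helffer and Sj\"ostrand \cite{HS21} for $M\equiv K$, and averaging against $m^{-2}$ comes from \cite{HS10}. Our main step is to localize this bound in frequency without any loss. For this we use positivity of the real part of a shifted resolvent, in the spirit of work on the numerical range such as \cite{CP}, together with Newman's kernel \cite{Newman}. Splitting an orbit into low and high frequencies follows \cite{CS,RSS}. The extremal examples are direct sums of blocks placed far apart along the imaginary axis, as in Zabczyk's example \cite{Zab}. Each block is a weighted shift on a Paley--Wiener space, and its weight solves a Riccati equation like the one that occurs in \cite{HS21}. The use of conditional bases to build sectorial counterexamples is as in \cite{BC}.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:res} the localized estimate. Theorem \ref{thm:main} is proved and illustrated in Section \ref{sec:decay}. Section \ref{sec:zero} deals with singularities at zero. The cutoff functions that we need are constructed in an appendix.

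\subsection{Notation}
All spaces are complex, and $R(\lambda):=(\lambda+A)^{-1}$. Integrals involving $T$ are taken in the strong sense. For compactly supported $\varphi\in L^1(\R)$ we write $\wt\varphi(z):=\int\varphi(s)e^{zs}\ud s$. For $H\ge1$ we set $\ell(H):=1+\log(1+\log H)$. Then $\ell(H_1H_2)\le\ell(H_1)+\ell(H_2)$, and \eqref{eq:H} says that $\ell(\kappa(M(s)))=o(s)$. We write $f\lesssim g$ if $f\le Cg$, where $C$ may depend on fixed data such as $m$, $M$ and $\tau$, and $f\eqsim g$ if $f\lesssim g\lesssim f$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights}
Fix $m$ and $M$ as in Theorem \ref{thm:main}, and set
\[
\eta:=1+\log m(1)+2/M(0),\qquad I(K):=\int_0^Km(u)^{-2}\ud u,
\]
so that $\kappa(K)=K/I(K)$. Since $m(u)\le m(1)^{1+u}$, one has
\begin{equation}\label{eq:eta}
m(u)e^{u/K}\le m(1)e^{(\eta-1)u}\qquad(u\ge0,\ K\ge M(0)).
\end{equation}
The function $I$ is increasing and concave. Hence $\kappa$ is continuous and nondecreasing, and $\kappa(K)/K$ is decreasing. Also, $1\le\kappa(K)\le m(K)^2$, and $\kappa(K)\to\sup m^2$ as $K\to\infty$. Splitting the integral $I(K)$ at $t$ gives
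\begin{equation}\label{eq:kappa}
\frac1{\kappa(K)}\le\frac{I(t)}K+\frac1{m(t)^2}\qquad(K\ge t>0).
\end{equation}

\subsection{Sectorial operators}
An operator $A$ is \emph{sectorial} if $R(\lambda)$ exists for $\lambda>0$ and $\sup_{\lambda>0}\|\lambda R(\lambda)\|<\infty$. We use the functional calculus and the fractional powers of such operators as in \cite{Haase}. If $T\in\Cl$, then $A$ is sectorial and invertible, and $(\eta+A)^\tau A^{-\tau}$ is bounded.

The next lemma allows us to consider one frequency scale at a time. It is related to the regularizing effect of the semigroup on the $H^\infty$-calculus found in \cite{HR}.

\begin{lemma}\label{lem:LP}
Let $-B$ generate a $C_0$-semigroup $S$ on a Hilbert space, with $\|S(u)\|\le C_0e^{-u}$ for $u\geq0$. Let $k\in\N$, $0<\tau<k$ and $N_\circ\ge1$, and set $J_N:=N^k(N+B)^{-k}$. Then every bounded operator $U$ which commutes with $S$ satisfies
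\[
\|US(2)B^{-\tau}\|\le C\sup_{N\ge N_\circ}N^{-\tau}\|UJ_N\|,
\]
where $C$ depends only on $C_0$, $k$, $\tau$ and $N_\circ$.
\end{lemma}

\begin{proof}
For $0<N\le N_\circ$ the operators $(N_\circ+B)(N+B)^{-1}$ are uniformly bounded, so $\|UJ_N\|\lesssim N^k\|UJ_{N_\circ}\|$. Hence we may take the supremum over all $N>0$.

Set
\[
Q_N:=NB(N+B)^{-2}=\int_0^\infty N(1-Nv)e^{-Nv}S(v)\ud v.
\]
Given a vector $x$, let $f:=\mathbf 1_{[0,\infty)}S(\cdot)x$. On $[0,\infty)$ the function $S(\cdot)Q_Nx$ is the image of $f$ under a scalar Fourier multiplier of modulus $N|\xi|/(N^2+\xi^2)$. Since $\|Q_NS(1)x\|^2\le C_0^2\int_0^1\|S(u)Q_Nx\|^2\ud u$, Plancherel's theorem gives
\[
\int_0^\infty\|Q_NS(1)x\|^2\frac{\ud N}N\lesssim\int_\R\int_0^\infty\frac{N^2\xi^2}{(N^2+\xi^2)^2}\frac{\ud N}N\,\|\widehat f(\xi)\|^2\ud\xi\lesssim\|x\|^2.
\]
The same holds for the adjoint semigroup. Next, $B^{-\tau}=c\int_0^\infty N^{-\tau}Q_N^2J_N\frac{\ud N}N$ for some $c=c(k,\tau)>0$. Indeed, this holds for scalars by a change of variables, and then for $B$ by Fubini's theorem in the Cauchy integral. Therefore
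\[
\langle US(2)B^{-\tau}x,y\rangle=c\int_0^\infty N^{-\tau}\big\langle UJ_NQ_NS(1)x,\ Q_N^*S(1)^*y\big\rangle\frac{\ud N}N,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Resolvent estimates and frequency localization}\label{sec:res}

In this section $T\in\Cl$, $t\ge1$, $N\ge4\eta$ and $K\ge M(N)$. Implicit constants depend only on $m(1)$ and $M(0)$. We set
\[
b:=\frac N2,\qquad\gamma:=\frac1K-\frac1{t+2K},
\]
so that $\frac1{2K}\le\gamma<\frac1K\le\frac\eta2$. If $|\Imag\lambda|\le b+\eta$, then \eqref{eq:class} and the Neumann series yield
\begin{equation}\label{eq:neumann}
\|R(\lambda)\|\le\begin{cases}K,&0\le\Real\lambda\le\eta,\\ (K^{-1}+\Real\lambda)^{-1}\le t+2K,&-\gamma\le\Real\lambda\le0.\end{cases}
\end{equation}

\subsection{Positivity}
On the line $\Real\lambda=-\gamma$ the bound \eqref{eq:neumann} is too large for our purposes, by a factor $t/K$. The following lemma recovers this factor.

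\begin{lemma}\label{lem:pos}
Set $P(\xi):=R(-\gamma+i\xi)+R(-\gamma+i\xi)^*+K$. Then $P(\xi)\ge0$ for $|\xi|\le b+\eta$, and
\[
\int_{-b}^b\langle P(\xi)F(\xi),F(\xi)\rangle\ud\xi\lesssim K\|F\|_2^2+K^{-1}\|F'\|_2^2\qquad(F\in W^{1,2}(\R;X)).
\]
\end{lemma}

\begin{proof}
Let $\lambda=-\gamma+i\xi$, $y\in X$ and $x=R(\lambda)y$. Then $x=R(\lambda+1/K)(y+x/K)$, so $\|x\|\le\|Ky+x\|$ by \eqref{eq:neumann}. Squaring gives $K\|y\|^2+2\Real\langle x,y\rangle\ge0$. Thus $P(\xi)\ge0$.

Let $|\xi_0|\le b+\gamma$. We apply Cauchy's theorem to $(1+z^2/\gamma^2)R(-\gamma+i\xi_0+z)$ on the half-disc $\{|z|\le\gamma,\ \Real z\ge0\}$. On its arc the first factor has modulus $2\Real z/\gamma$, and the second has norm at most $1/\Real z$. Hence
\[
\Big\|\int_{-\gamma}^\gamma(1-\xi^2/\gamma^2)P(\xi_0+\xi)\ud\xi\Big\|\le4\pi+2K\gamma\le4\pi+2.
\]
Let $J:=[\xi_0-\gamma/2,\xi_0+\gamma/2]$. By positivity, $\|P^{1/2}y\|_{L^2(J;X)}\lesssim\|y\|$ for all $y\in X$. Now write $F(\xi)=F(\xi')+\int_{\xi'}^\xi F'$, use Minkowski's inequality, and average over $\xi'\in J$. This gives
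\[
\|P^{1/2}F\|_{L^2(J;X)}\lesssim\gamma^{-1/2}\|F\|_{L^2(J;X)}+\gamma^{1/2}\|F'\|_{L^2(J;X)}.
\]
It remains to square and to sum over nonoverlapping intervals $J$ which cover $[-b,b]$.
\end{proof}

\subsection{The localized estimate}
Let $\Omega_N:=\{\lambda\in\C: |\Real\lambda|\le\eta,\ |\Imag\lambda|\ge N/2\}$.

\begin{proposition}\label{prop:local}
Let $\varphi\in L^1(\R)$ be supported in $[t/2,3t/2]$. Then
\[
\Big\|\int\varphi(u)T(u)\ud u\Big\|\lesssim\frac K{I(\min(K,t))}\Big(\int|\varphi(u)|e^{-u/K}\ud u+t^2\sup_{\Omega_N}|\wt\varphi|\Big).
\]
\end{proposition}

\begin{proof}
Write $h_0:=\int|\varphi(u)|e^{-u/K}\ud u$, $h_1:=\sup_{\Omega_N}|\wt\varphi|$ and $a:=\min(K,t)/4$. By concavity $I(a)\ge I(4a)/4$, so it suffices to prove the estimate with $I(a)$ in the denominator. Note that $|\wt\varphi(\lambda)|\le e^{3/2}h_0$ for $\Real\lambda\le-\gamma$.

Set $g:=I(a)^{-1}m^{-2}\mathbf 1_{[0,a]}$ and $E(\lambda):=\int g(u)e^{-\lambda u}T(u)\ud u$. For unit vectors $x,y$ let $F(\lambda):=E(\lambda)x$ and $G(\lambda):=E(\lambda)^*y$. Since $\|gm\|_2^2=1/I(a)$ and $a\le K$, the Cauchy--Schwarz inequality and Plancherel's theorem show that on each vertical line in $\{\Real\lambda\ge-2/K\}$ one has
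\begin{equation}\label{eq:FG}
\|F\|_\infty^2\lesssim\frac a{I(a)},\qquad\|F\|_2^2\lesssim\frac1{I(a)},\qquad\|\partial_\xi F\|_2^2\lesssim\frac{K^2}{I(a)},
\end{equation}
where $\xi=\Imag\lambda$. The same holds for $G$.

The function $ERE$ is the Laplace transform of $(g*g*\mathbf 1_{[0,\infty)})(u)T(u)$, and the latter equals $T(u)$ for $u\ge t/2$. Fourier inversion and Fubini's theorem therefore give
\[
\int\varphi(u)\langle T(u)x,y\rangle\ud u=\frac1{2\pi i}\int_{\Real\lambda=\eta}\wt\varphi(\lambda)\langle E(\lambda)R(\lambda)E(\lambda)x,y\rangle\ud\lambda.
\]
We replace the part of this line where $|\Imag\lambda|\le b$ by the other three sides of the rectangle $[-\gamma,\eta]+i[-b,b]$. On the two remaining rays $\|R(\lambda)\|\le m(1)$, by \eqref{eq:eta}. Hence, by \eqref{eq:neumann} and \eqref{eq:FG}, the rays and the horizontal sides contribute at most a multiple of
\begin{equation}\label{eq:err}
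h_1\frac{1+(t+2K)a}{I(a)}\lesssim t^2h_1\frac K{I(a)}.
\end{equation}

What is left is $\int_{-b}^b\wt\varphi\,\langle RF,G\rangle\ud\xi$ on the line $\Real\lambda=-\gamma$. Here we write $R=P-K-R^*$. Since $P\geq0$, one has $|\langle PF,G\rangle|^2\le\langle PF,F\rangle\langle PG,G\rangle$. So Lemma \ref{lem:pos} and \eqref{eq:FG} bound the terms with $P$ and $K$ by a multiple of $h_0K/I(a)$. The integrand of the term with $R^*$ is the restriction to $\Real\lambda=-\gamma$ of
\[
\wt\varphi(\lambda)\big\langle E(\lambda)R(-2\gamma-\bar\lambda)^*E(\lambda)x,y\big\rangle.
\]
This function is holomorphic near the rectangle $[-2\gamma,-\gamma]+i[-b,b]$, so we may again pass to the other three sides. The horizontal sides are estimated by \eqref{eq:err}. On the left side the resolvent is evaluated on the imaginary axis and has norm at most $K$. Hence this side contributes at most a multiple of $h_0K/I(a)$.
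\end{proof}

\section{Decay rates on Hilbert spaces}\label{sec:decay}

In this section we prove the two halves of Theorem \ref{thm:main}, and then we compute $r$ in concrete cases.

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
Suppose that \eqref{eq:H} holds. Let $\tau>0$ and $T\in\Cl$. Then $\|T(t)A^{-\tau}\|\lesssim r(t)$ for $t\ge1$.
\end{theorem}

\begin{proof}
Fix an integer $k>2\tau$ and set $J_N:=N^k(N+\eta+A)^{-k}$. We claim that there is an $N_\circ\ge4\eta$ such that
\begin{equation}\label{eq:claim}
\|T(t)J_N\|\lesssim N^\tau r(t)\qquad(t\ge1,\ N\ge N_\circ).
\end{equation}
Lemma \ref{lem:LP}, with $B=\eta+A$ and $U=T(t)$, then gives $\|T(t+2)A^{-\tau}\|\lesssim r(t)\le e^{2/M(0)}r(t+2)$. This suffices, because $r\ge e^{-3/M(0)}$ on $[1,3]$.

Fix $t\ge1$, write $r=r(t)$, and define $N_*$ by
\[
rN_*^\tau=m(t)/6.
\]
Since $\|J_N\|\le m(1)$, the claim is clear for $N\ge N_*$. So let $N_\circ\le N<N_*$, where $N_\circ$ is large and independent of $t$. Set $N_j:=2^jN$, and let $n\ge0$ be such that $N_n\le N_*<2N_n$.

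\emph{Step 1: choice of parameters.}
The function $\Theta(K):=\kappa(K)e^{-t/K}$ increases strictly and continuously from $0$ to $\sup m^2$. Hence there are $K_0<\dots<K_n$ with
\[
\Theta(K_j)=rN_j^\tau\le m(t)/6.
\]
By the definition of $r$ one has $\min\{m(t),\Theta(M(N_j))\}\le rN_j^\tau<m(t)$. Therefore $K_j\ge M(N_j)$. We also have
\begin{equation}\label{eq:par}
\frac{K_j}{I(\min(K_j,t))}\le2\kappa(K_j),\qquad e^{t/K_0-t/K_j}\le\frac{\Theta(K_j)}{\Theta(K_0)}=2^{j\tau}.
\end{equation}
The second inequality holds since $\kappa$ is nondecreasing. The first is trivial if $K_j\le t$. If $K_j>t$, then $\kappa(K_j)\le e\Theta(K_j)\le m(t)^2/2$, and it follows from \eqref{eq:kappa}.

Next we estimate $H:=m(t)e^{t/K_0}$. If $K_0\le t$, then $e^{t/K_0}=\kappa(K_0)/(rN^\tau)\le m(t)^2/r=6m(t)N_*^\tau$. Otherwise $e^{t/K_0}\le e$. In both cases $H\le6m(t)^2N_*^\tau$. Choose $s\ge1$ with $s^{-\tau}\min\{m(t),\Theta(M(s))\}\ge r/2$. Then $s^\tau\le12N_*^\tau$ and $r\le2\kappa(M(s))$, so that
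\[
m(t)=6rN_*^\tau\le12N_*^\tau\,\kappa\big(M(12^{1/\tau}N_*)\big).
\]
By \eqref{eq:H}, the quotient $\ell(H)/N_*$ is therefore as small as we please if $N_\circ$ is large, uniformly in $t$.

\emph{Step 2: decomposition of the orbit.}
By Step 1 we may apply Lemma \ref{lem:filter} with the parameters $(N_n,H)$, to obtain a probability density $\phi_n$. For $j<n$ we apply it with $(N_j,1)$, to obtain $\phi_j$. Let $\vartheta_j(s):=-\int_s^\infty\phi_j$ for $s>0$ and $\vartheta_j(s):=\int_{-\infty}^s\phi_j$ for $s<0$. Then
\begin{equation}\label{eq:taylor}
f(0)-\int\phi_jf=\int\vartheta_jf'
\end{equation}
for $C^1$-functions $f$. Using convolution powers, set
\[
\theta_j:=\vartheta_j^{*k},\qquad\chi_0:=\sum_{l=1}^k(-1)^{l-1}\binom kl\phi_0^{*l},\qquad\chi_j:=N_j^k(\theta_{j-1}-\theta_j)\quad(1\le j\le n).
\]
These functions are supported in $[-t/2,t/2]$. One has $\wt\chi_0=1-(1-\wt\phi_0)^k$ and $\wt\theta_j(z)=z^{-k}(1-\wt\phi_j(z))^k$, and $\|\vartheta_j\|_1=\int\phi_j(s)|s|\ud s$. So Lemma \ref{lem:filter} yields, for $0\le j\le n$,
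\begin{equation}\label{eq:chi}
\|\chi_j\|_1\lesssim1,\qquad|\wt\chi_j(z)|\lesssim e^{-cNt}\quad(|\Real z|\le2\eta,\ |\Imag z|\ge N_j/2).
\end{equation}

Let $\|x\|=1$ and set $f(s):=e^{s/K_0}T(t+s)J_Nx$ for $|s|\le t/2$. Then $f$ is of class $C^k$, and
\[
f^{(k)}(s)=e^{s/K_0}T(t+s)x_k,\qquad x_k:=(K_0^{-1}-A)^kJ_Nx,\qquad\|x_k\|\lesssim N^k.
\]
Iterating \eqref{eq:taylor} gives $f(0)=\int\chi_0f+\int\theta_0f^{(k)}$. That is,
\begin{equation}\label{eq:decomp}
T(t)J_Nx=\int\chi_0f+\sum_{j=1}^nN_j^{-k}\int\chi_jf^{(k)}+\int\theta_nf^{(k)}.
\end{equation}

\emph{Step 3: estimates.}
The function $\mu(s):=m(|s|)e^{|s|/K_0}$ is submultiplicative and nondecreasing in $|s|$. By \eqref{eq:eta} it satisfies $\mu(s)\lesssim\min(e^{\eta|s|},H)$ for $|s|\le t$. Since $\|f^{(k)}(s)\|\lesssim N^km(t)\mu(s)$, it follows from \eqref{eq:moment} that
\[
\Big\|\int\theta_nf^{(k)}\Big\|\lesssim N^km(t)\Big(\int\phi_n(s)|s|\mu(s)\ud s\Big)^k\lesssim m(t)\Big(\frac N{N_*}\Big)^k\le6rN^\tau.
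\]
For the other terms we apply Proposition \ref{prop:local} with $N_j$, $K_j$ and $\varphi(t+s):=\chi_j(s)e^{s/K_0}$. Here $\wt\varphi(\lambda)=e^{\lambda t}\wt\chi_j(\lambda+1/K_0)$. If $cN_\circ\ge2\eta+1$, then \eqref{eq:par} and \eqref{eq:chi} give
\begin{align*}
\Big\|\int\chi_j(s)e^{s/K_0}T(t+s)\ud s\Big\|&\lesssim\kappa(K_j)\big(2^{j\tau}e^{-t/K_j}+t^2e^{\eta t-cNt}\big)\\
&\lesssim2^{j\tau}\Theta(K_j)=2^{2j\tau}rN^\tau.
\end{align*}
So the term in \eqref{eq:decomp} which involves $\chi_j$ has norm $\lesssim2^{j(2\tau-k)}rN^\tau$. Summation over $j$ proves \eqref{eq:claim}.
\end{proof}

\subsection{Lower bounds}
For $b\ge1$ let $\mathcal B_b$ be the set of functions $\psi(s)=\int e^{i\zeta s}\ud\varrho(\zeta)$, where $\varrho$ is a symmetric probability measure on $[-b,b]$. Such a $\psi$ is real and even, $\psi(0)=1$, and $\psi\ge1/2$ on $[-1/b,1/b]$.

\begin{proposition}\label{prop:block}
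Let $K,L>0$ and $b\ge1$. Suppose that some $\psi\in\mathcal B_b$ satisfies
\begin{equation}\label{eq:psi}
|\psi(s)|\min\{m(|s|)^2,\kappa(K)\}\le C_0(1+b|s|)^{-2}\qquad(s\in\R).
\end{equation}
Then there is a bounded operator $D$ on a separable infinite dimensional Hilbert space such that:
\begin{enumerate}
\item $\|e^{-uD}\|\le m(u)$ and $\|e^{uD}\|\le e^{2+u/K}m(u)^2$ for $u\ge0$;
\item $\|(\lambda+D)^{-1}\|\le K$ for $\Real\lambda\ge0$;
\item $\|D\|\lesssim b+1/K$;
\item $\|e^{-LD}\|\gtrsim\min\{m(L),\kappa(K)e^{-L/K}\}$.
\end{enumerate}
The implicit constants depend only on $C_0$ and $m(1)$.
\end{proposition}

\begin{proof}
Define $H>0$ by $H^2=\min\{\kappa(K),e^{L/K-2}m(L)\}$. Then $H\le m(K)$. Considering the cases $L\ge K$ and $L\le K$ shows that also $H\le m(L)$. For $s\in\R$ set
\begin{gather*}
q(s):=\max\{1,H/m(|s|)\},\qquad p(s):=q(s-L)/q(s),\\
v(s):=\exp\Big(-\frac1{2K}\int_{-\infty}^s(p-1/p)^2\Big),\qquad w(s):=p(s)v(s).
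\end{gather*}
If $q(s)>1$ then $|s|<K$. Hence $\int(q^2-1)\le2H^2I(K)\le2K$. Since
\[
(p(s)-1/p(s))^2\le(q(s-L)^2-1)+(q(s)^2-1),
\]
it follows that $e^{-2}\le v\le1$. As $m$ is a weight, $q(s+u)\le m(|u|)q(s)$. Moreover, $1\le q\le\kappa(K)^{1/2}$. Thus
\begin{equation}\label{eq:mod}
w(s+u)\le\mu(u)w(s),\quad\text{where }\mu(u):=e^2\min\{m(|u|)^2,\kappa(K)\},
\end{equation}
for all $s,u\in\R$. By \eqref{eq:psi}, $\int\psi^2\mu^2\lesssim1/b$.

Let $Y$ be the space of $f\in L^2(\R)$ whose Fourier transform is supported in $[-b,b]$, with the equivalent norm $\|f\|_Y:=\|wf\|_2$. Set $Df:=f'+f/K$. Then $D$ is bounded, its spectrum is $1/K+i[-b,b]$, and $e^{-uD}f=e^{-u/K}f(\cdot-u)$.

(1) The second bound follows from \eqref{eq:mod}. Since $v$ is nonincreasing, for the first it suffices to show that
\[
e^{-u/K}\,\frac{q(s+u-L)}{q(s-L)}\cdot\frac{q(s)}{q(s+u)}\le m(u)\qquad(s\in\R,\ u\ge0).
\]
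If $q(s)=1$ or $q(s+u-L)=1$, then one quotient is at most $1$ and the other is at most $m(u)$. Otherwise $u\ge L-2K$, and the left-hand side is at most
\[
\frac{e^{2-L/K}H^2}{m(|s|)\,m(|s+u-L|)}\le\frac{m(L)}{m(|s|)\,m(|s+u-L|)}\le m(u).
\]

(2) Let $g\in Y$ and $f=(\lambda+D)g$. Almost everywhere,
\begin{align*}
(v^2|g|^2)'&=-K^{-1}(p-1/p)^2v^2|g|^2+2v^2\Real\big(\bar g\,(f-g/K-\lambda g)\big)\\
&\le-K^{-1}(p^2+p^{-2})v^2|g|^2+2v^2|g||f|\\
&\le-K^{-1}w^2|g|^2+Kw^2|f|^2.
\end{align*}
Integration over $\R$ gives $\|g\|_Y\le K\|f\|_Y$.

(3) For $f\in Y$ and $s\in\R$, the function $u\mapsto f(s+u)\psi(u)$ has Fourier support in $[-2b,2b]$, and its derivative at $0$ is $f'(s)$. By Fourier inversion and the Cauchy--Schwarz inequality,
\[
|f'(s)|^2\le b^3\int|f(s+u)|^2\psi(u)^2\ud u.
\]
Multiplying by $w(s)^2\le\mu(u)^2w(s+u)^2$ and integrating in $s$ yields $\|f'\|_Y\lesssim b\|f\|_Y$.

(4) One has $\psi\in Y$, and \eqref{eq:mod} gives
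\[
\|\psi\|_Y^2\lesssim\frac{w(0)^2}b,\qquad\|\psi(\cdot-L)\|_Y^2\ge w(L)^2\int_{-1/b}^{1/b}\frac{\psi^2}{\mu^2}\gtrsim\frac{w(L)^2}b.
\]
Since $q(\pm L)=1$, we have $w(L)/w(0)\ge e^{-2}q(0)^2\gtrsim H^2$. Hence $\|e^{-LD}\|\gtrsim e^{-L/K}H^2$, which implies (4).
\end{proof}

The following theorem does not require \eqref{eq:H}.

\begin{theorem}\label{thm:lower}
There is a $T\in\Cl$ which extends to a $C_0$-group and satisfies, for each $\tau>0$,
\begin{equation}\label{eq:lower}
\|T(t)A^{-\tau}\|\gtrsim\frac{\min\{m(t),\kappa(M(N))e^{-t/M(N)}\}}{\big(N+\ell(\kappa(M(N)))\big)^\tau}\qquad(t\ge1,\ N\in\N).
\end{equation}
\end{theorem}

\begin{proof}
For $N,L\in\N$ set $K:=M(N)$ and $b:=4e\eta\,(N+\ell(\kappa(K)))$. By \eqref{eq:eta}, Lemma \ref{lem:sinc} with $\omega=2\eta$ and $H=\kappa(K)$ gives \eqref{eq:psi}, with $C_0$ independent of $N$ and $L$. Let $D$ be as in Proposition \ref{prop:block}. Then $\|D\|\le C_1b$ for a fixed $C_1\ge1$, and we set $A_{N,L}:=4iC_1b+D$.

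Let $\Real\lambda\ge0$. If $|\lambda|\ge N$, then $\|(\lambda+A_{N,L})^{-1}\|\le K\le M(|\lambda|)$. If $|\lambda|\le N$, then the Neumann series gives the bound $1/b\le M(0)$. Together with part (1) of the proposition, this shows that for $A:=\bigoplus_{N,L}A_{N,L}$ the operator $-A$ generates a $C_0$-group with $T\in\Cl$.

The binomial series yields $\|A_{N,L}^\tau\|\lesssim b^\tau$. So for $L=\lceil t\rceil$ one has
\[
m(1)\|T(t)A^{-\tau}\|\ge\|T(L)A^{-\tau}\|\gtrsim b^{-\tau}\|e^{-LD}\|,
\]
and \eqref{eq:lower} follows from part (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Under \eqref{eq:H} the denominator in \eqref{eq:lower} is $\lesssim N^\tau$. Taking $N=\lceil s\rceil$ for $s\geq1$ shows that this group satisfies $\|T(t)A^{-\tau}\|\gtrsim r(t)$. Theorem \ref{thm:upper} gives the reverse estimate for each member of $\Cl$. Its constant is uniform over $\Cl$, because this class is closed under countable orthogonal sums.

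(2) Let $N\in\N$, $\kappa_N:=\kappa(M(N))$ and $t:=1+M(N)$. Since $m(t)\ge\kappa_N^{1/2}$, the numerator in \eqref{eq:lower} is $\gtrsim\kappa_N^{1/2}$. So if $W$ or $r$ is bounded, then $\kappa_N^{1/2}\lesssim(N+\ell(\kappa_N))^\tau$. This implies $\kappa_N\lesssim N^{2\tau}$, and hence \eqref{eq:H}.
\end{proof}

\subsection{Comparison and examples}
Since $\kappa(K)\lesssim1+K$, condition \eqref{eq:H} holds for all $m$ in Corollary \ref{cor:poly} and Example \ref{ex:other}.

\begin{corollary}\label{cor:poly}
Let $m$ be a weight and let $M(s)=C(1+s)^\beta$ with $\beta,C>0$. Let $\tau>0$, and set $\nu:=\tau/\beta$ and $q(t):=\kappa(t)/m(t)$. Then, for $t\ge1$,
\[
W(t)\eqsim\frac{m(t)}{t^{\nu}}\cdot\begin{cases}(1+\log q(t))^\nu,&q(t)\ge1,\\ q(t)^{\min(1,\nu)},&q(t)\le1.\end{cases}
\]
\end{corollary}

\begin{proof}
We may suppose that $t$ is large, and we write $q=q(t)$. By Theorem \ref{thm:main}, $t^\nu W(t)/m(t)$ is comparable to the supremum over $K\ge M(1)$ of
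\[
(t/K)^\nu\min\{1,\kappa(K)e^{-t/K}/m(t)\}.
\]
First let $K=t/x$ with $x\ge1$. Then $\kappa(t)/x\le\kappa(K)\le\kappa(t)$, so this expression lies between $x^\nu\min\{1,qe^{-2x}\}$ and $x^\nu\min\{1,qe^{-x}\}$. Both have supremum $\eqsim(1+\log q)^\nu$ if $q\ge1$, and $\eqsim q$ if $q\le1$. Up to a constant it is attained at $x=\max\{1,\frac12\log q\}$, which is allowed since $q\lesssim t$.

Now let $K=tx$ with $x\ge1$. By \eqref{eq:kappa}, $\frac12\min\{x\kappa(t),m(t)^2\}\le\kappa(K)\le x\kappa(t)$. So the expression is $\eqsim x^{-\nu}\min\{1,qx\}$, the supremum of which is $\min\{1,q\}^{\min(1,\nu)}$.
\end{proof}

Since $q(t)\lesssim t/m(t)$, for $\nu\ge1$ the corollary contains \eqref{eq:RV}, and it gives $W(t)=o(t^{1-\nu})$ if $m(t)=o(t)$. The five rows of \eqref{eq:table} correspond to $q=1$, $q\eqsim(\log t)^a$, $\log q\eqsim\log t$, $q\eqsim\log t$ and $q\eqsim t/m(t)$. If $m(t)\gtrsim t$ and $\nu<1$, then $W(t)\eqsim m(t)^{1-\nu}$.

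\begin{example}\label{ex:other}
Let $m$ be any weight. For $M(s)=\max\{1,\log s\}$ one has
\[
W(t)\eqsim\kappa(\sqrt t)\,e^{-2\sqrt{\tau t}}.
\]
Indeed, $r(t)\eqsim\sup_{K\ge1}e^{-\tau K}\min\{m(t),\kappa(K)e^{-t/K}\}$. If $K=x\sqrt{t/\tau}$, then $\tau K+t/K=\sqrt{\tau t}\,(x+1/x)$ and $\kappa(K)\lesssim(1+x)\kappa(\sqrt t)$. This gives the upper bound, and $x=1$ gives the lower bound.

For $M(s)=e^s$ one has
\[
W(t)\eqsim m(t)\,(\log Z)^{-\tau},\qquad Z:=t+m(t).
\]
The lower bound follows from \eqref{eq:kappa}, by taking $M(s)=Z^2$. For the upper bound, estimate the minimum in $r(t)$ by $m(t)$ if $M(s)\ge\sqrt Z$, and by a multiple of $\sqrt Ze^{-t/\sqrt Z}$ otherwise. In particular, exponential resolvent growth forces decay on $D(A^\tau)$ if and only if $m(t)=o((\log t)^\tau)$.
\end{example}

\begin{example}\label{ex:H}
Let $m(t)=e^t$ and $\tau=2$. We construct an $M$ with $\liminf_{t\to\infty}W(t)/r(t)=0$, so that \eqref{eq:H} cannot be omitted.

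Let $K\ge2$ and $t:=\log K$. Consider the semigroups with $\|T(u)\|\le e^u$ such that, for $\Real\lambda\ge0$, one has $\|R(\lambda)\|\le1$ if $|\lambda|\le1$ and $\|R(\lambda)\|\le K$ if $|\lambda|\le2K^3$. Set $S(u):=T(u)(2+A)^{-2}$, and let $\veps(K)$ be the supremum of $\|S(t)\|/K$ over these semigroups. We claim that $\veps(K)\to0$ as $K\to\infty$.

In the inversion formula
\[
S(u)=\frac1{2\pi i}\int_{\Real\lambda=3/2}e^{\lambda u}(2-\lambda)^{-2}R(\lambda)\ud\lambda
\]
move the part of the path where $|\Imag\lambda|\le K^3$ to the imaginary axis. This gives $\|S(u)\|\lesssim K$ for $0\leq u\le2t$. For unit vectors $x,y$, the functions $g(v):=K^{-1}\langle S(t+v)x,y\rangle\mathbf 1_{[-t,t]}(v)$ therefore satisfy $|g(v)|\lesssim\min\{e^v,1\}$. Also, $|g'(v)|\le3e^v$ on $(-t,t)$. For $\lambda\in(0,1)$,
\[
\int e^{-\lambda v}g(v)\ud v=K^{\lambda-1}\big\langle R(\lambda)(S(0)-K^{-2\lambda}S(2t))x,y\big\rangle=O(K^{\lambda-1}+K^{-\lambda}).
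\]
By the Arzel\`a--Ascoli theorem, any sequence of such $g$ with $K\to\infty$ has a locally uniformly convergent subsequence. By dominated convergence, the two-sided Laplace transform of the limit vanishes on $(0,1)$. So the limit is zero, which proves the claim.

Now set $N_1:=1$. Inductively choose $K_n\ge2N_n$ with $\veps(K_n)\le N_n^{-2}/n$, and set $N_{n+1}:=2K_n^3$. Let $M=1$ on $[0,1]$ and $M=K_n$ on $(N_n,N_{n+1}]$. Since $\|A^{-1}\|\le1$ on $\Cl$, one has $W(\log K_n)\le9\veps(K_n)K_n$. On the other hand, $\kappa(K)\ge2K$ gives $r(\log K_n)\ge(2N_n)^{-2}K_n$.
\end{example}

\section{Singularities at zero}\label{sec:zero}

In this section no growth bound is imposed on the semigroup. As in \cite{RV}, an operator $A$ on a Banach space $X$ has \emph{resolvent growth} $(\alpha,\beta)$ if $-A$ generates a $C_0$-semigroup and
\[
\|R(\lambda)\|\lesssim|\lambda|^{-\alpha}(1+|\lambda|)^{\alpha+\beta}\qquad(\Real\lambda\ge0,\ \lambda\ne0).
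\]
For $\alpha<1$ such an operator is invertible, so we fix $\alpha\ge1$ and $\beta\ge0$. For sectorial $A$ and $\sigma,\tau\ge0$ set $\Phi^\sigma_\tau(A):=A^\sigma(1+A)^{-\sigma-\tau}$. The space $X$ has \emph{Fourier type} $p\in[1,2]$ if the Fourier transform is bounded from $L^p(\R;X)$ to $L^{p'}(\R;X)$. In that case $X^*$ has Fourier type $p$ as well \cite[Section 2.4]{HNVW}.

\subsection{The endpoint rate}

\begin{theorem}\label{thm:zero}
Let $A$ be an injective sectorial operator with resolvent growth $(\alpha,\beta)$ on a Banach space $X$ with Fourier type $p$, and let $\frac1q=\frac1p-\frac1{p'}$. Let $\sigma>\alpha-1$ and $\tau>\beta+\frac1q$, where $\tau=\beta$ is also allowed if $p=2$. Then
\[
\|T(t)\Phi^\sigma_\tau(A)\|\lesssim t^{-\rho}\quad(t\ge1),\qquad\rho:=\min\Big\{\frac{\sigma+1}\alpha-1,\ \frac{\tau-1/q}\beta-1\Big\}.
\]
For $\beta=0$ the second entry of the minimum is omitted.
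\end{theorem}

\begin{proof}
Fix an integer $k\ge\beta+3$ and set $f_n(z):=z^\sigma(1+z)^{-\sigma-\tau}(1+z/n)^{-k}$. Then $f_n(A)\to\Phi^\sigma_\tau(A)$ strongly, so it suffices to estimate $T(t)f_n(A)$ uniformly in $n\in\N$. Closing the path to the left shows that
\begin{equation}\label{eq:vanish}
\int_{i\R}e^{\lambda u}f_n(-\lambda)\ud\lambda=0\qquad(u\ge0).
\end{equation}
As in the proof of \cite[Proposition 4.3]{RV}, one has
\begin{equation}\label{eq:rep}
T(t)f_n(A)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\lambda t}f_n(-\lambda)R(\lambda)\ud\lambda.
\end{equation}
Indeed, the integral and its derivative in $t$ converge absolutely, and by \eqref{eq:vanish} it solves $V'+AV=0$. At $t=0$ its path can be deformed to the one that defines $f_n(A)$.

Set $E(\lambda):=2\int_0^{1/2}e^{-\lambda u}T(u)\ud u$. As in the proof of Proposition \ref{prop:local}, $R-ERE$ is the Laplace transform of a bounded function supported in $[0,1]$. By \eqref{eq:vanish} we may therefore replace $R$ by $ERE$ in \eqref{eq:rep} when $t\ge1$.

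Let $d(\xi):=c\min\{|\xi|^\alpha,|\xi|^{-\beta}\}$, where $c\in(0,1]$ is so small that $\|R(i\xi)\|\le1/(2d(\xi))$ for $\xi\neq0$. Between $i\R$ and the Lipschitz curve $\lambda(\xi):=i\xi-d(\xi)$ one has
\[
\|R(\lambda)\|\le1/d(\xi),\qquad|f_n(-\lambda)|\lesssim\min\{|\xi|^\sigma,|\xi|^{-\tau}\},
\]
uniformly in $n$, and $E$ is bounded there. For fixed $n$, the integrals over the horizontal segments between the two paths tend to zero as $\xi\to0$ and as $|\xi|\to\infty$. So we may integrate over the curve instead. The part where $|\xi|\le1$ has norm at most a multiple of
\[
\int_0^1e^{-ct\xi^\alpha}\xi^{\sigma-\alpha}\ud\xi\lesssim t^{1-(\sigma+1)/\alpha}.
\]

We pair the other part with unit vectors $x\in X$ and $y\in X^*$ such that $T(\cdot)^*y$ is norm continuous. Such $y$ determine an equivalent norm on $X$ \cite[II.2.6]{EN}. Expanding $e^{d(\xi)u}$ in a power series and using the Fourier type, we get
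\[
\|E(\lambda(\cdot))x\|_{p'}\le\sum_{j\ge0}\frac2{j!}\Big\|\xi\mapsto\int_0^{1/2}e^{-i\xi u}u^jT(u)x\ud u\Big\|_{p'}\lesssim1.
\]
The same holds for $E(\lambda(\cdot))^*y$. Since $\frac1q+\frac2{p'}=1$, H\"older's inequality bounds the part where $|\xi|\ge1$ by a multiple of $\|\xi^{\beta-\tau}e^{-ct\xi^{-\beta}}\|_{L^q(1,\infty)}$. For $\beta=0$ this decays exponentially. For $\beta>0$ the substitution $\xi=t^{1/\beta}\zeta$ shows that it is $\lesssim t^{1-(\tau-1/q)/\beta}$.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:zerosharp}
There is an injective sectorial operator $A$ with resolvent growth $(\alpha,\beta)$ on a Hilbert space such that:
\begin{enumerate}
\item if $\sigma>\alpha-1$ and $\tau\ge\beta$, then $\|T(t)\Phi^\sigma_\tau(A)\|\eqsim t^{-\rho}$ for $t\ge1$, with $\rho$ as in Theorem \ref{thm:zero} for $p=2$;
\item if $\tau<\beta$, or if $\alpha>1$ and $\sigma\le\alpha-1$, then $\sup_{t\ge1}\|T(t)\Phi^\sigma_\tau(A)\|=\infty$.
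\end{enumerate}
\end{theorem}

\begin{proof}
We take $m(t)=(1+t)^2$, and we construct $A$ as an orthogonal sum of at most three operators.

If $\beta>0$, the first summand is the invertible operator from Theorem \ref{thm:lower} with $M(s)=(1+s)^\beta$. By Corollary \ref{cor:poly} it yields the lower bound $t^{1-\tau/\beta}$ for $\tau\ge\beta$, and unboundedness for $\tau<\beta$. The other two summands will be bounded, so for them the factor $(1+A)^{-\sigma-\tau}$ is irrelevant.

Let $\veps\in(0,1]$ and $t\in[\veps^{-(1+\alpha)/2},\veps^{-\alpha}]$. Apply Proposition \ref{prop:block} with $b=1$, $\psi(s)=\sinc(s/6)^6$, $K=\veps^{1-\alpha}$ and $L=\veps t$. Since $\sqrt K\le L\le K$ and $\kappa(K)\ge K$, we obtain an operator $D$ with $\|e^{-LD}\|\gtrsim K$ and $\|D\|\le C_1$, for an absolute constant $C_1$. Set $A_{\veps,t}:=\veps(4iC_1+D)$, and let $\Delta$ be the disc with center $-4iC_1$ and radius $2C_1$. Part (2) of the proposition and the Neumann series give
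\begin{equation}\label{eq:small}
\|A_{\veps,t}\|\lesssim\veps,\qquad\|(\lambda+A_{\veps,t})^{-1}\|\lesssim\frac1{|\lambda|+\veps}+\veps^{-\alpha}\mathbf 1_\Delta(\lambda/\veps)\quad(\Real\lambda\ge0).
\end{equation}
The binomial series gives $\|A_{\veps,t}^{-\sigma}\|\lesssim\veps^{-\sigma}$, and hence
\begin{equation}\label{eq:large}
\|e^{-tA_{\veps,t}}A_{\veps,t}^\sigma\|\gtrsim\veps^{\sigma+1-\alpha}.
\end{equation}
If $\lambda/\veps\in\Delta$, then $\lambda$ is not real and $|\lambda|\eqsim\veps$. So the second summand $\bigoplus_{t\in\N}A_{t^{-1/\alpha},t}$ is bounded, injective and sectorial, with resolvent growth $(\alpha,0)$. By \eqref{eq:large} it yields the lower bound $t^{1-(\sigma+1)/\alpha}$ at integer times, and thus for all $t\ge1$. Together with Theorem \ref{thm:zero} this proves (1).

It remains to find, for $\alpha>1$, a third summand of the same kind for which $T(t)A^{\alpha-1}$ is not uniformly bounded. The same then holds for $T(t)A^\sigma$ with $\sigma\le\alpha-1$. Let $(e_j)$ be a Schauder basis of $\ell^2$ which is not unconditional \cite{Bab}, and let $P_j$ be its coordinate projections. Given $n\in\N$, choose $t$ so large that $A_j:=A_{\veps_j,t}$ is defined for $\veps_j:=2^{-j}t^{-1/\alpha}$ and $1\le j\le n$. This is possible because $(1+\alpha)/2<\alpha$.

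By \eqref{eq:large}, the operators $e^{-tA_j}A_j^{\alpha-1}$ have numerical radius $\gtrsim1$. After unitary equivalences we may thus assume that all $A_j$ act on one space $Y$, and that for one unit vector $y\in Y$ the numbers $z_j:=\langle e^{-tA_j}A_j^{\alpha-1}y,y\rangle$ satisfy $|z_j|\gtrsim1$. For $F\subseteq\{1,\dots,n\}$ let $B_j:=A_j$ if $j\in F$, and $B_j:=\veps_j$ otherwise. Each $B_j$ satisfies \eqref{eq:small} with $\veps=\veps_j$. On $\operatorname{span}(e_1,\dots,e_n)\otimes Y$ set $A^{n,F}:=\sum_{j=1}^nP_j\otimes B_j$. Then $\|A^{n,F}\|\lesssim1$, and $(\lambda+A^{n,F})^{-1}$ equals
\[
\sum_{\veps_j>|\lambda|}P_j\otimes(\lambda+B_j)^{-1}+\frac1\lambda\sum_{\veps_j\le|\lambda|}P_j\otimes1-\frac1\lambda\sum_{\veps_j\le|\lambda|}P_j\otimes B_j(\lambda+B_j)^{-1}.
\]
The middle sum is uniformly bounded, since $(e_j)$ is a basis. We estimate the other two termwise by \eqref{eq:small}. Here $\lambda/\veps_j\in\Delta$ for a bounded number of indices $j$, and for none if $\lambda>0$. So the resolvent is $\lesssim|\lambda|^{-1}+|\lambda|^{-\alpha}$ for $\Real\lambda\ge0$, and $\lesssim\lambda^{-1}$ for $\lambda>0$. Hence $\bigoplus_{n,F}A^{n,F}$ is bounded, injective and sectorial, with resolvent growth $(\alpha,0)$.

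Suppose that $T(t)A^{\alpha-1}$ were uniformly bounded for this operator. We compress to $\operatorname{span}(e_1,\dots,e_n)\otimes y$ and use that $\sum_j\veps_j^{\alpha-1}\|P_j\|\lesssim1$. This gives $\|\sum_{j\in F}z_jP_j\|\lesssim1$ for all $n$ and $F$. By convexity, $\|\sum_{j\le n}a_jz_jP_j\|\lesssim\max_j|a_j|$ for all scalars $a_j$. The choice $a_j=\pm1/z_j$ shows that $(e_j)$ is unconditional, a contradiction.
\end{proof}

\appendix

\section{Technical estimates}

The first lemma is a quantitative form of the classical construction by products of the functions $\sinc x=x^{-1}\sin x$; compare \cite[Section 1.3]{Hor}.

\begin{lemma}\label{lem:sinc}
Let $\omega,H\ge1$ and $b\ge2e\omega\ell(H)$. Then there is a $\psi\in\mathcal B_b$ with
\[
|\psi(s)|\min\{e^{\omega|s|},H\}\le25e\,(1+b|s|)^{-2}\qquad(s\in\R).
\]
\end{lemma}

\begin{proof}
Let $n:=\lceil\log H\rceil$ and
\[
\psi(s):=\sinc(bs/4)^2\prod_{j=1}^n\sinc(e\omega s/j).
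\]
Then $\psi\in\mathcal B_b$, since $b/2+e\omega\sum_{j\le n}1/j\le b$. The first factor is at most $25(1+b|s|)^{-2}$. All factors in the product have modulus at most $1$, and the $\min\{n,\lfloor\omega|s|\rfloor\}$ factors with $j\le\omega|s|$ have modulus at most $1/e$.
\end{proof}

\begin{lemma}\label{lem:filter}
Let $k\in\N$ and $\eta\ge1$. There are $c,C>0$ such that, for all $t,H\ge1$ and $N\ge C\ell(H)$, some probability density $\phi$ supported in $[-\frac t{2k},\frac t{2k}]$ satisfies
\begin{equation}\label{eq:moment}
\int\phi(s)\,|s|\min\{e^{\eta|s|},H\}\ud s\le\frac CN
\end{equation}
and $|\wt\phi(z)|\le e^{-cNt}$ whenever $|\Real z|\le2\eta$ and $|\Imag z|\ge N/2$.
\end{lemma}

\begin{proof}
Set $b:=N/6$. If $C$ is large, then $b\ge8k\eta$, and Lemma \ref{lem:sinc} with $\omega=\eta$ provides a $\psi\in\mathcal B_b$. Let
\[
\phi(s):=Z^{-1}\psi(s)^2e^{-bs^2/t}\,\mathbf 1_{\{|s|\le t/(2k)\}},
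\]
where $Z$ is such that $\int\phi=1$. Integration over $[-1/b,1/b]$ shows that $Z\ge1/(2eb)$. Hence the integral in \eqref{eq:moment} is $\lesssim b\int|s|(1+b|s|)^{-4}\ud s\lesssim1/b$.

Let $z$ be as in the statement. The function $\psi^2$ is an average of the functions $e^{i\zeta s}$ with $|\zeta|\le2b$. For such $\zeta$ one has $\Real\big((z+i\zeta)^2\big)\le-3b^2/4$, so that
\[
\Big|\int_\R e^{-bs^2/t}e^{(z+i\zeta)s}\ud s\Big|=\sqrt{\pi t/b}\,\big|e^{t(z+i\zeta)^2/(4b)}\big|\le\sqrt{\pi t/b}\,e^{-3bt/16}.
\]
For $|s|\ge t/(2k)$ one has $-bs^2/t+2\eta|s|\le-b|s|/(4k)$. So the truncation changes this integral by at most $8kb^{-1}e^{-bt/(8k^2)}$. Altogether $|\wt\phi(z)|\lesssim\sqrt{bt}\,e^{-bt/(8k^2)}$, and this is at most $e^{-bt/(16k^2)}$ if $C$ is large.
\end{proof}

\end{document}
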